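\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\CD{{\rm CD}}
\def\Deg{{\rm Deg}}
\def\diam{{\rm diam}}
\newcommand{\ip}[1]{\left\langle#1\right\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title{An Obata-type theorem for graphs in finite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the weighted graphs on which the Lichnerowicz estimate under $\CD(K,n)$, $n<\infty$, is an equality. On every such graph the first positive eigenvalue is simple, its eigenfunction has exactly two local extrema, and the spectrum contains the eigenvalues of the round $n$-sphere of all degrees up to the diameter. We classify these graphs when $n\le 2$, and for all finite $n$ when the weight is unit or normalized. For $n>2$ we construct continuous families of them.
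\end{abstract}
\maketitle

\section{Introduction}
On a closed Riemannian $n$-manifold with Ricci curvature at least $K>0$, the first positive eigenvalue of the Laplacian is at least $\frac{nK}{n-1}$ by a theorem of Lichnerowicz \cite{LI}. Obata \cite{OB} proved that only the round sphere attains this bound. Among metric measure spaces with the corresponding Riemannian curvature-dimension condition, the extremal spaces are spherical suspensions, as shown by Ketterer \cite{KE}.

The Lichnerowicz estimate also holds on graphs under the Bakry-\'Emery condition $\CD(K,n)$ \cite{BCLL,KKRT}, which raises the problem of finding the discrete form of Obata's theorem. Work on this problem has concentrated on $n=\infty$. Liu-M\"unch-Peyerimhoff \cite{LMP} characterized the hypercube by equality with large multiplicity, and Liu-Zhou \cite{LZ} proved a quantitative version. Ding-Liu-Zhou \cite{DLZ1,DLZ2} removed the multiplicity assumption for the unit weight and obtained a bundle structure. For finite $n$, which is the setting of Obata's theorem, the only results known to us are those of Shi-Yu \cite{SY}. They assume that the first positive Steklov eigenvalue attains the bound. This assumption is much stronger, and it forces the eigenfunction to be supported on two vertices.

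Here we treat finite $n$ with no assumption on the weights, the multiplicity or the eigenfunction. We first fix the notation.

All graphs are finite, simple and connected, and have at least two vertices. A weighted graph $(G,m,w)$ carries a positive measure $m$ on its vertex set $V$ and a positive symmetric weight $w$ on its edges. We put $w_{xy}=0$ if $x\not\sim y$, and write $d$ for the combinatorial distance. The Laplacian and the weighted degree are
\begin{equation*}
\Delta u(x)=\frac1{m_x}\sum_{y\in V}w_{xy}(u(y)-u(x)),\qquad \Deg(x)=\frac1{m_x}\sum_{y\in V}w_{xy}.
\end{equation*}
We identify $(G,m,w)$ with $(G,cm,cw)$ for $c>0$, since they have the same Laplacian. The weight is \emph{unit} if $m\equiv1$ and $w\equiv1$, and \emph{normalized} if $\Deg\equiv1$. The operator $-\Delta$ is self-adjoint for $\ip{u,v}=\sum_xu(x)v(x)m_x$, with eigenvalues
$$0=\mu_1<\mu_2\le\cdots\le\mu_{|V|}.$$
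Define
\begin{align*}
2\Gamma(u,v)&=\Delta(uv)-u\Delta v-v\Delta u,\\
2\Gamma_2(u,v)&=\Delta\Gamma(u,v)-\Gamma(\Delta u,v)-\Gamma(u,\Delta v).
\end{align*}
The condition $\CD(K,n)$ says that the bilinear form
\begin{equation}\label{eq-Q}
Q_x(u,v)=\Gamma_2(u,v)(x)-K\Gamma(u,v)(x)-\frac1n\Delta u(x)\Delta v(x)
\end{equation}
is positive semidefinite for every $x\in V$.

\begin{thm}[\cite{BCLL,KKRT}]\label{thm-Lich}
If $(G,m,w)$ satisfies $\CD(K,n)$ with $K>0$ and $n>1$, then $\mu_2\ge\frac{nK}{n-1}$.
\end{thm}

From now on $K>0$ and $1<n<\infty$. We call $(G,m,w)$ \emph{extremal} if it satisfies $\CD(K,n)$ and $\mu_2=\frac{nK}{n-1}$. Put
\begin{equation*}
\lambda_k=\frac{K}{n-1}\,k(k+n-1),\qquad E_k=\ker(\Delta+\lambda_k),\qquad k=0,1,2,\dots.
\end{equation*}
For integer $n$, the $\lambda_k$ are the eigenvalues of the round $n$-sphere with Ricci curvature $K$. Our main result is the following.

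\begin{thm}\label{thm-main}
Let $(G,m,w)$ be extremal and let $f$ be an eigenfunction of $\mu_2$. Then:
\begin{enumerate}
\item The eigenvalue $\mu_2$ is simple.
\item The function $f$ has a unique maximum point $p_+$ and a unique minimum point $p_-$. Every other vertex has a neighbor where $f$ is larger and a neighbor where $f$ is smaller. All nonempty sets $\{f>t\}$ and $\{f<t\}$ induce connected subgraphs.
\item The function $\Gamma(f,f)+\frac{K}{n-1}f^2$ is constant, and for each $t$ the sets $\{f=t\}$ and $\{f=-t\}$ have the same measure.
\item Every even function of $f$ belongs to $\bigoplus_kE_{2k}$, and every odd function of $f$ belongs to $\bigoplus_kE_{2k+1}$.
\item For every integer $0\le k\le\diam(G)$, the number $\lambda_k$ is an eigenvalue of $-\Delta$.
\end{enumerate}
\end{thm}

We call $p_\pm$ the \emph{poles}. Statements (2)--(5) are what one sees for the height function on a sphere. For instance, the heat kernel based at a pole involves only eigenvalues of the sphere. Statement (1) holds neither for the sphere, where the multiplicity is $n+1$, nor for graphs with $n=\infty$, where hypercubes give any multiplicity.

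The model graphs are paths. For an integer $N\ge1$, let $H(K,n,N)$ be the path on $\{0,1,\dots,N\}$ with
\begin{equation*}
m_k=\frac{(\frac n2)_k\,(\frac n2)_{N-k}}{k!\,(N-k)!},\qquad w_{k,k+1}=\frac{K}{n-1}\,m_k(N-k)\Big(k+\frac n2\Big),
\end{equation*}
where $(a)_k=a(a+1)\cdots(a+k-1)$. Its Laplacian is the classical difference operator of the symmetric Hahn polynomials, see \cite{KM}. Up to dimension two there are no other extremal graphs.

\begin{thm}\label{thm-low}
Let $(G,m,w)$ be a weighted graph.
\begin{enumerate}
\item For $1<n<2$, it is extremal if and only if it is $H(K,n,1)$, a single edge whose ends have equal measure.
\item For $n=2$, it is extremal if and only if it is $H(K,2,N)$ for some $N\ge1$. This is the path with $m\equiv1$ and $w_{k,k+1}=K(k+1)(N-k)$.
\end{enumerate}
\end{thm}

For the two standard weights we obtain the classification in every finite dimension.

\begin{thm}\label{thm-standard}
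An extremal graph with unit weight is either a single edge, with $K=\frac{2(n-1)}{n}$, or the path on three vertices, with $n=2$ and $K=\frac12$. An extremal graph with normalized weight is a single edge, with $K=\frac{2(n-1)}n$. All these graphs are extremal.
\end{thm}

For general weights and $n>2$, the model paths still describe the radial structure under a spectral condition, but the extremal graphs now depend on continuous parameters. By the \emph{distribution} of $f$ we mean the image under $f$ of the probability measure proportional to $m$.

\begin{thm}\label{thm-high}
Let $2<n<\infty$.
\begin{enumerate}
\item The extremal weighted paths are exactly the graphs $H(K,n,N)$, $N\ge1$.
\item Let $(G,m,w)$ be extremal and $\ell=d(p_+,p_-)$. If $\lambda_{\ell+1}$ is not an eigenvalue, then the functions of $d(\cdot,p_+)$ form a $\Delta$-invariant space, on which $\Delta$ acts as the Laplacian of $H(K,n,\ell)$.
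\item Let $N\ge2$, and let $\mathcal P_N$ be the $N$-dimensional manifold of symmetric probability measures on $\R$ with $N+1$ atoms. There is a nonempty open subset of $\mathcal P_N$ each of whose elements is the distribution of a $\mu_2$-eigenfunction on an extremal weighted complete graph with $N+1$ vertices.
\end{enumerate}
\end{thm}

Since $\mu_2$ is simple, the distribution of $f$ up to dilation is an invariant of the graph. Hence (3) gives an $(N-1)$-parameter family of distinct extremal graphs, and shows that the distribution obeys no identity beyond the symmetry in Theorem \ref{thm-main}. We do not give a parametrization of all extremal weighted graphs for $n>2$.

Finally we return to Steklov eigenvalues. Let $B\subset V$ with $|B|\ge2$. As in \cite{HM}, we allow edges inside $B$. The Steklov eigenvalues $0=\sigma_1<\sigma_2\le\dots\le\sigma_{|B|}$ are those of the problem $\Delta u=0$ on $V\setminus B$, $-\Delta u=\sigma u$ on $B$.

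\begin{cor}\label{cor-Steklov}
Let $(G,m,w)$ satisfy $\CD(K,n)$. Then $\sigma_2=\frac{nK}{n-1}$ if and only if the graph is extremal and its $\mu_2$-eigenfunction vanishes outside $B$. If in this case no two vertices of $B$ are adjacent, then $B=\{p_+,p_-\}$. Moreover, $\sigma_3>\frac{nK}{n-1}$ whenever $|B|\ge3$.
\end{cor}

Thus, for finite $n$, the graphs described in \cite{SY} are the extremal graphs whose eigenfunction is supported on two nonadjacent poles.

Several ingredients come from earlier work. For $n=\infty$, the fact that $f$ lies in the kernel of every $Q_x$, and the resulting midpoint formula at distance two, are in \cite{LMP}; the midpoint formula was used for finite $n$ in \cite{SY}. For the unit weight and $n=\infty$, the paper \cite{DLZ2} contains the companion formula for adjacent vertices, a commutator identity and a uniqueness theorem for maxima. We encode the kernel property in one operator equation, which takes the place of Obata's equation for the Hessian. It has the form of an Askey-Wilson relation, and the way it restricts the spectrum is familiar from that theory \cite{TV}. The proof of simplicity is a maximum principle along a ray in the plane, and the threshold $n=2$ comes from testing $Q_x$ on truncations of $f$.

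Section 2 derives the operator equation and proves Theorem \ref{thm-main} and Corollary \ref{cor-Steklov}. Section 3 contains the proofs of Theorems \ref{thm-low} and \ref{thm-standard}, and Section 4 that of Theorem \ref{thm-high}.

\section{The Obata equation and rigidity for general weights}
Multiplying $w$ by a constant multiplies $\Delta$, $K$ and the eigenvalues by that constant. We therefore assume in all proofs that
$$K=n-1,\qquad\text{so that}\qquad\lambda_k=k(k+n-1),\quad\lambda_1=n.$$
We write $q_{xy}=w_{xy}/m_x$, $D_x=\Deg(x)$ and $u_x=u(x)$. The indicator function of $\{x\}$ is $\delta_x$. For a given function $f$, the operator of multiplication by $f$ is denoted by $F$.

\begin{lem}\label{lem-Obata}
Let $\Delta f=-nf$ on a weighted graph. Then $Q_x(f,\cdot)=0$ for all $x\in V$ if and only if
\begin{equation}\label{eq-Obata}
[\Delta,[\Delta,F]]+2(\Delta F+F\Delta)=n(n-2)F.
\end{equation}
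If the graph is extremal, then \eqref{eq-Obata} holds and $\Gamma(f,f)+f^2$ is constant.
\end{lem}
\begin{proof}
Put $Y=[\Delta,F]+nF$. Then $2\Gamma(f,u)=Yu$ and $4\Gamma_2(f,u)=[\Delta,Y]u+nYu$. Hence $4Q_x(f,u)$ is the value at $x$ of the operator
\begin{equation*}
[\Delta,Y]-(n-2)Y+4F\Delta=[\Delta,[\Delta,F]]+2(\Delta F+F\Delta)-n(n-2)F
\end{equation*}
applied to $u$. This proves the equivalence. Next, since $\Delta f^2=2\Gamma(f,f)-2nf^2$,
\begin{equation*}
Q_x(f,f)=\Big(\frac12\Delta\Gamma(f,f)+\Gamma(f,f)-nf^2\Big)(x)=\frac12\Delta\big(\Gamma(f,f)+f^2\big)(x).
\end{equation*}
On an extremal graph the left side is nonnegative. A subharmonic function on $G$ is constant, so $\Gamma(f,f)+f^2$ is constant and $Q_x(f,f)=0$. As $Q_x$ is semidefinite, $Q_x(f,\cdot)=0$.
\end{proof}

The $(x,y)$ entry of $[\Delta,[\Delta,F]]$ is $\sum_z\Delta_{xz}\Delta_{zy}(f_x+f_y-2f_z)$, where $\Delta_{xx}=-D_x$ and $\Delta_{xy}=q_{xy}$ for $x\ne y$. So \eqref{eq-Obata} says that
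\begin{equation}\label{eq-off}
\sum_zq_{xz}q_{zy}(f_x+f_y-2f_z)+q_{xy}\big[(D_y-D_x)(f_y-f_x)+2(f_x+f_y)\big]=0
\end{equation}
for all $x\ne y$, and that
\begin{equation}\label{eq-diag}
2\sum_zq_{xz}q_{zx}(f_x-f_z)=\big(4D_x+n(n-2)\big)f_x
\end{equation}
for all $x$. In the rest of this section the graph is extremal and $f$ is any nonzero element of $E_1$. Since $\ip{f,1}=0$, we have $\min f<0<\max f$.

\begin{lem}\label{lem-poles}
The function $f$ has the properties in Theorem \ref{thm-main}(2).
\end{lem}
\begin{proof}
Let $f_a>t$ and $f_b\ge t$. We claim that there is a sequence $a=x_0,x_1,\dots,x_l=b$ with $d(x_{i-1},x_i)\le1$ for all $i$, and with $f(x_i)>t$ for all $i<l$.

Among all sequences from $a$ to $b$ with steps of length at most one, choose one minimizing
$$\sum_{0<i<l}\big|\{v\in V: f(v)\ge f(x_i)\}\big|.$$
Suppose that $s=\min_{0<i<l}f(x_i)\le t$, and let $i$ be the first index in this range with $f(x_i)=s$. Put $x=x_{i-1}$ and $y=x_{i+1}$, so that $f_x>s$ and $f_y\ge s$. If $d(x,y)\le1$, we can delete $x_i$. If $d(x,y)=2$, then by \eqref{eq-off} some common neighbor $z$ has $f_z\ge\frac12(f_x+f_y)>s$, and we can replace $x_i$ by $z$. Both operations decrease the sum. This proves the claim.

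The claim shows that $\{f>t\}$ is connected. Applied with $t=f_b$, it also shows that every vertex $b$ which is not a maximum point has a neighbor with a larger value. In particular the set of maximum points is connected. If it contained two adjacent vertices $x,y$, the left side of \eqref{eq-off} would be at least $4q_{xy}\max f>0$. So it is a single vertex. Now apply the same argument to $-f$.
\end{proof}

\begin{lem}\label{lem-simple}
We have $\dim E_1=1$.
\end{lem}
\begin{proof}
Suppose that $f,g\in E_1$ are linearly independent, and let $\Phi=(f,g):V\to\R^2$. Draw each edge $\{x,y\}$ as the segment $[\Phi(x),\Phi(y)]$. Call the edge \emph{transversal} if $\Phi(x)$ and $\Phi(y)$ are linearly independent.

Assume that a transversal edge exists. Its segment meets infinitely many open rays from the origin. Choose such a ray $R$ for which the line through $R$ contains no nonzero point of $\Phi(V)$. Then every edge whose segment meets $R$ is transversal, and the segment meets $R$ in a single interior point. Among these finitely many points let $P$ be the farthest from the origin, and let $\{x,y\}$ be an edge whose segment contains $P$.

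Let $L$ be the linear form on $\R^2$ with $L(\Phi(x))=L(\Phi(y))=1$. Applying \eqref{eq-off} to $L\circ\Phi\in E_1$ gives
$$\sum_zq_{xz}q_{zy}\big(L(\Phi(z))-1\big)=2q_{xy}>0.$$
So $x$ and $y$ have a common neighbor $z$ with $L(\Phi(z))>1$. Since $L(P)=1$, the point $(1+\epsilon)P$ lies inside the triangle with vertices $\Phi(x),\Phi(y),\Phi(z)$ for small $\epsilon>0$. The ray $R$ therefore leaves this triangle at a point beyond $P$. All three sides of the triangle are segments of edges of $G$, so this contradicts the choice of $P$.

Hence there is no transversal edge. Take $x$ with $\Phi(x)\ne0$ and a linear form $L\neq0$ with $L(\Phi(x))=0$. The nonzero eigenfunction $L\circ\Phi$ vanishes at $x$ and at all neighbors of $x$. This contradicts Lemma \ref{lem-poles}.
\end{proof}

We next read \eqref{eq-Obata} in a basis of eigenfunctions.

\begin{lem}\label{lem-ladder}
We have $FE_0\subset E_1$, and $FE_k\subset E_{k-1}\oplus E_{k+1}$ for $k\ge1$.
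\end{lem}
\begin{proof}
The first inclusion is clear. For all $\beta\in\R$,
\begin{equation}\label{eq-factor}
(\beta-\lambda_k)^2-2(\beta+\lambda_k)-n(n-2)=(\beta-\lambda_{k-1})(\beta-\lambda_{k+1}).
\end{equation}
Let $u\in E_k$ and $\Delta v=-\beta v$. Applying \eqref{eq-Obata} to $u$ and pairing with $v$, we get $(\beta-\lambda_{k-1})(\beta-\lambda_{k+1})\ip{Fu,v}=0$.
\end{proof}

To compare the spectrum with distances we use a variant of Descartes' rule of signs.

\begin{lem}\label{lem-sign}
Let $c_0,\dots,c_N$ be real numbers, not all zero, and let $i,j\ge0$ be integers. Suppose that $\sum_kc_kP(\lambda_k)=0$ for all polynomials $P$ of degree less than $i$, and $\sum_k(-1)^kc_kP(\lambda_k)=0$ for all $P$ of degree less than $j$. Then $i+j\le N$. If $c_0=0$, then $i+j\le N-1$.
\end{lem}
\begin{proof}
The $\lambda_k$ are increasing. If the nonzero terms of $(c_k)$ changed sign fewer than $i$ times, some $P$ of degree less than $i$ would have $c_kP(\lambda_k)>0$ whenever $c_k\neq0$. So $(c_k)$ has at least $i$ sign changes. Likewise $((-1)^kc_k)$ has at least $j$. Two consecutive nonzero terms with indices $k<l$ contribute one sign change in total if $l-k$ is odd, and at most two if $l-k$ is even. In both cases the contribution is at most $l-k$. Summing proves both statements.
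\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Statements (1), (2) and the first half of (3) are Lemmas \ref{lem-simple}, \ref{lem-poles} and \ref{lem-Obata}. By Lemma \ref{lem-ladder} and induction, $f^j$ lies in the sum of the $E_k$ with $k\equiv j\pmod2$. On the finite set $f(V)\cup(-f(V))$, every even or odd function agrees with a polynomial of the same parity. This gives (4). In particular, odd functions of $f$ are orthogonal to the constants, which is the second half of (3).

It follows that $f(p_-)=-f(p_+)$. So $\delta_{p_+}+\delta_{p_-}$ is an even function of $f$ and $\delta_{p_+}-\delta_{p_-}$ is an odd one. By (4),
\begin{equation}\label{eq-delta}
\delta_{p_+}=\sum_{k=0}^N\varphi_k,\qquad\delta_{p_-}=\sum_{k=0}^N(-1)^k\varphi_k
\end{equation}
with $\varphi_k\in E_k$ and $\varphi_N\ne0$. Here $\varphi_0$ is a positive constant.

If $E_j=0$, then $E_0\oplus\dots\oplus E_{j-1}$ is $F$-invariant by Lemma \ref{lem-ladder}. It then contains all functions of $f$, so $N<j$. Thus
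\begin{equation}\label{eq-nonzero}
E_k\ne0\qquad\text{for }0\le k\le N.
\end{equation}
For $x\in V$ and a polynomial $P$ of degree less than $d(x,p_\pm)$, we have $(P(-\Delta)\delta_{p_\pm})(x)=0$. So Lemma \ref{lem-sign} applies to $c_k=\varphi_k(x)$ and gives
\begin{equation}\label{eq-dist}
d(x,p_+)+d(x,p_-)\le N.
\end{equation}
Adding \eqref{eq-dist} for two vertices and using the triangle inequality, we obtain $\diam(G)\le N$. Together with \eqref{eq-nonzero}, this proves (5).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-Steklov}]
The min-max principle gives $\sigma_i\ge\mu_i$, as observed in \cite{SY}. The last assertion thus follows from Theorems \ref{thm-Lich} and \ref{thm-main}(1).

For the first assertion we argue as in \cite[Lemma 2.1]{SY}. Write $\ip{\cdot,\cdot}_B$ for the inner product restricted to $B$. Let $\sigma_2=n$, with eigenfunction $u$, so that $\ip{u,1}_B=0$. Choose $c$ such that $v=u+c$ has $\ip{v,1}=0$. Then
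$$n\ip{u,u}_B=-\ip{\Delta v,v}\ge n\ip{v,v}\ge n\ip{v,v}_B\ge n\ip{u,u}_B.$$
So $c=0$, $u\in E_1$, and $u$ vanishes outside $B$. Conversely, a nonzero element of $E_1$ vanishing outside $B$ is a Steklov eigenfunction with eigenvalue $n$.

Suppose also that $B$ spans no edge. The sets $\{u>0\}$ and $\{u<0\}$ are connected subsets of $B$, so they are $\{p_+\}$ and $\{p_-\}$. By Theorem \ref{thm-main}(2), every other vertex is adjacent to $p_+$, and hence is not in $B$.
\end{proof}

\section{Rigidity in low dimension and for standard weights}
The form $Q_x$ is unchanged when constants are added to its arguments. For $u,v$ vanishing at $x$, expanding the definitions gives the standard formula
\begin{equation}\label{eq-Qx}
\begin{split}
4Q_x(u,v)={}&\sum_{y,z}q_{xy}q_{yz}(u_z-2u_y)(v_z-2v_y)\\
&-\sum_yq_{xy}(D_x+D_y+2K)u_yv_y+\Big(2-\frac4n\Big)\Delta u(x)\Delta v(x).
\end{split}
\end{equation}
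It leads to the following test for the curvature condition.

\begin{lem}\label{lem-test}
Let $f$ be an injective function on a weighted graph which satisfies $\Delta f=-nf$ and \eqref{eq-Obata}. Fix $x\in V$, put $h=f-f_x$, and for distinct $y,z\in V\setminus\{x\}$ let
\begin{equation}\label{eq-c}
c_{yz}=\Big[2q_{xy}q_{yz}+2q_{xz}q_{zy}-\Big(2-\frac4n\Big)q_{xy}q_{xz}\Big]h_yh_z.
\end{equation}
Then, for every function $v$ on $V\setminus\{x\}$, with $hv$ extended by zero at $x$,
\begin{equation*}
4Q_x(hv,hv)=\mathcal E_x(v):=\sum_{\{y,z\}}c_{yz}(v_y-v_z)^2.
\end{equation*}
If $\mathcal E_x\ge0$ for every $x$, the graph is extremal.
\end{lem}
\begin{proof}
Consider the symmetric matrix $4Q_x(\delta_y,\delta_z)h_yh_z$ indexed by $V\setminus\{x\}$. Its rows sum to zero by Lemma \ref{lem-Obata}, and its off-diagonal entries are $-c_{yz}$ by \eqref{eq-Qx}. This gives the identity. Every function vanishing at $x$ has the form $hv$, so $\mathcal E_x\ge0$ for all $x$ implies $\CD(n-1,n)$. Since $n$ is an eigenvalue, Theorem \ref{thm-Lich} then gives $\mu_2=n$.
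\end{proof}

\begin{lem}\label{lem-path}
Every extremal weighted path is $H(n-1,n,N)$ for some $N$. Conversely, this graph is extremal if $N=1$ or $n\ge2$.
\end{lem}
\begin{proof}
Label the path by $0,\dots,N$, and put $b_k=q_{k,k+1}$ and $d_k=q_{k,k-1}$, with $b_N=d_0=0$. Suppose that it is extremal. By \eqref{eq-off} for pairs at distance two, $f$ is affine in $k$, so we may assume $f_{k+1}-f_k=1$. Then \eqref{eq-off} for adjacent pairs says that $D_k+2f_k^2$ is a constant $C$. The eigenvalue equation says that $b_k-d_k=-nf_k$. Hence
$$2b_k=C-2f_k^2-nf_k,\qquad 2d_k=C-2f_k^2+nf_k.$$
From $d_0=b_N=0$ and $f_0<0<f_N$ we get $C=2f_0^2+n|f_0|=2f_N^2+nf_N$. So $f_k=k-\frac N2$, $C=\frac12N(N+n)$, and
\begin{equation}\label{eq-rates}
b_k=(N-k)\Big(k+\frac n2\Big),\qquad d_k=k\Big(N-k+\frac n2\Big).
\end{equation}
These are the rates of $H(n-1,n,N)$, and they determine $(m,w)$ up to a common factor.

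Conversely, with these rates $f_k=k-\frac N2$ satisfies $\Delta f=-nf$ and \eqref{eq-off}. The two sides of \eqref{eq-Obata} agree on the constant function, so their diagonal entries agree as well. At a vertex $x$, the only coefficients \eqref{eq-c} which can be nonzero are
\begin{equation}\label{eq-c-path}
\begin{gathered}
c_{x+1,x+2}=4b_xb_{x+1},\qquad c_{x-1,x-2}=4d_xd_{x-1},\\
c_{x-1,x+1}=\Big(2-\frac4n\Big)b_xd_x.
\end{gathered}
\end{equation}
They are nonnegative if $n\ge2$, and none occurs if $N=1$. Now apply Lemma \ref{lem-test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-low}]
By Lemma \ref{lem-path}, it suffices to show that an extremal graph is a single edge if $n<2$, and a path if $n=2$.

Fix $x\in V$ and write $h=f-f_x=h^+-h^-$, where $h^\pm=\max(\pm h,0)$. Since $Q_x(h,h^+)=0$ and $h^+h^-=0$, formula \eqref{eq-Qx} gives
\begin{equation}\label{eq-trunc}
\begin{split}
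0&\le4Q_x(h^+,h^+)=4Q_x(h^+,h^-)\\
&=\Big(2-\frac4n\Big)\Delta h^+(x)\,\Delta h^-(x)-2\sum_{y,z}q_{xy}q_{yz}\big(h^+_yh^-_z+h^-_yh^+_z\big).
\end{split}
\end{equation}
If $x$ is not a pole, then $\Delta h^\pm(x)>0$ by Theorem \ref{thm-main}(2), and \eqref{eq-trunc} forces $n\ge2$. This proves (1).

Let $n=2$. For every $x$, \eqref{eq-trunc} shows that $Q_x(h^+,\cdot)=0$, and that
\begin{equation}\label{eq-no-cross}
\text{there is no path $x\sim y\sim z$ with $f_z<f_x<f_y$.}
\end{equation}
Suppose that $z\ne x$ and $f_z=f_x$. Then \eqref{eq-Qx} gives
$$0=4Q_x(h^+,\delta_z)=-2\sum_yq_{xy}q_{yz}h^+_y-2q_{xz}\sum_yq_{zy}h^+_y.$$
Both terms must vanish. The last sum is positive, because $z$ is not the unique maximum point and so has a higher neighbor. Therefore $x$ and $z$ are not adjacent and have no common higher neighbor.

Thus $f$ takes different values at the ends of every edge. By \eqref{eq-no-cross} and the preceding paragraph, every vertex has at most one lower neighbor. Replacing $f$ by $-f$, every vertex also has at most one higher neighbor. So each vertex has at most two neighbors and the poles have one. Hence $G$ is a path.
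\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-standard}]
After our rescaling, a normalized weight has constant $D_x$. The unit weight has $q_{xy}=q$ on all edges, where $(n-1)/q$ is the original value of $K$. In the latter case the left side of \eqref{eq-diag} is $2qnf_x$, so
\begin{equation}\label{eq-degree}
4D_x+n(n-2)=2qn\qquad\text{whenever }f_x\ne0.
\end{equation}
In both cases, therefore, $D$ is constant on $\{f\ne0\}$.

Choose an edge $\{x,y\}$ with $f_x\ge f_y$ which maximizes $s=f_x+f_y$. Every common neighbor $z$ has $f_z\le f_y$, so the sum in \eqref{eq-off} is nonnegative. If $s>0$, then \eqref{eq-off} gives $D_x\ne D_y$, so $f_y=0$ and $s=f_x$. In any case $s\le f(p_+)$. It follows that $f\le0$ at all neighbors of $p_+$. Since $\{f>0\}$ is connected, it equals $\{p_+\}$. In the same way $\{f<0\}=\{p_-\}$. By Theorem \ref{thm-main}(3) we may assume $f(p_\pm)=\pm1$.

Let $\Omega=\{f=0\}$. If $\Omega$ is empty, $G$ is a single edge. Before rescaling it has $\mu_2=2$, so $K=\frac{2(n-1)}n$.

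Suppose that $\Omega$ is not empty. Each $y\in\Omega$ is adjacent to both poles by Theorem \ref{thm-main}(2), and \eqref{eq-off} for the pair $p_+,y$ gives $D_y\ge D_{p_+}+2$. This excludes normalized weights. For the unit weight, put $r=q_{p_+p_-}\in\{0,q\}$. The eigenvalue equation at $p_+$ reads $n=q|\Omega|+2r$, so $D_{p_+}=n-r$. Then \eqref{eq-degree} becomes
$$n(n+2-2q)=4r.$$
If $r=q$, then $n\ge3q$ and the left side exceeds $6q$, which is impossible. So $r=0$ and $2q=n+2>n=q|\Omega|$. Hence $|\Omega|=1$ and $q=n=2$. This is the path on three vertices with $K=\frac12$.

The graphs found are $H(\frac{2(n-1)}n,n,1)$ and $H(\frac12,2,2)$, which are extremal by Lemma \ref{lem-path}.
\end{proof}

\section{Extremal graphs in dimension greater than two}
Part (1) of Theorem \ref{thm-high} is contained in Lemma \ref{lem-path}. We prove the other two parts.

\begin{proof}[Proof of Theorem \ref{thm-high}(2)]
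Let $N$ and $\varphi_k$ be as in \eqref{eq-delta}. By \eqref{eq-nonzero} we have $N\le\ell$. So \eqref{eq-dist} gives $N=\ell$ and $d(x,p_+)+d(x,p_-)=N$ for all $x$.

Let $x$ and $y$ both have distance $i$ from $p_+$. The sequence $c_k=\varphi_k(x)-\varphi_k(y)$ satisfies the orthogonality conditions of Lemma \ref{lem-sign} with $j=N-i$, and $c_0=0$. Hence it is zero. So each $\varphi_k$ belongs to the $(N+1)$-dimensional algebra $\mathcal A$ of functions of $d(\cdot,p_+)$.

The functions $\Delta^j\delta_{p_+}$, $0\le j\le N$, lie in the span of the $\varphi_k$. They are linearly independent, because the support of the $j$-th one reaches exactly distance $j$ from $p_+$. Therefore $\mathcal A$ is the span of the $\varphi_k$. It is $\Delta$-invariant, and it contains $f$, since $\varphi_1\ne0$ and $\dim E_1=1$.

The restriction of $\Delta$ to $\mathcal A$ is the Laplacian of a weighted path of length $\ell$, whose vertex measures are the measures of the spheres about $p_+$. The operators $\Gamma$ and $\Gamma_2$ are built from $\Delta$ and products, so this path satisfies $\CD(n-1,n)$. It has the eigenvalue $n$ and is thus extremal. Lemma \ref{lem-path} identifies it.
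\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-high}(3)]
We first write down an $N$-parameter family of solutions of \eqref{eq-Obata}. We then find parameters for which all weights are positive and the curvature condition holds strictly.

\emph{Step 1: solutions of the Obata equation.} On $\R^{N+1}$, with standard basis $e_0,\dots,e_N$, let $A=-{\rm diag}(\lambda_0,\dots,\lambda_N)$. For $a\in(0,\infty)^N$, let $J$ be the symmetric tridiagonal matrix with zero diagonal and $J_{k-1,k}=\sqrt{a_k}$. By \eqref{eq-factor},
$$[A,[A,J]]+2(AJ+JA)=n(n-2)J.$$
The eigenvalues $f_0<\dots<f_N$ of $J$ are simple. Let $\nu_a$ be the spectral measure of $J$ at $e_0$, with masses $m_0,\dots,m_N$. By the classical correspondence between Jacobi matrices and orthogonal polynomials \cite{CH}, the map $a\mapsto\nu_a$ is a homeomorphism onto $\mathcal P_N$. Moreover, there is an isometry $\R^{N+1}\to L^2(\nu_a)$ which sends $e_0$ to $1$ and $J$ to multiplication by the variable.

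Identify $L^2(\nu_a)$ with the functions on $V=\{0,\dots,N\}$. Then $J$ becomes $F$, and $A$ becomes a self-adjoint operator $\Delta$ with $\Delta1=0$, $\Delta f=-nf$ and \eqref{eq-Obata}. Its off-diagonal entries $q_{xy}$, as well as $f_x$ and $m_x$, depend analytically on $a$. If all $q_{xy}$ are positive, $\Delta$ is the Laplacian of the complete graph with $w_{xy}=m_xq_{xy}$.

The path $H(n-1,n,N)$ with $f_x=x-\frac N2$ arises from some parameter $a^0$. Indeed, its eigenvalues are $\lambda_0,\dots,\lambda_N$ by Theorem \ref{thm-main}(5). By Lemma \ref{lem-ladder}, $F$ is tridiagonal with zero diagonal in an orthonormal eigenbasis. The entries next to the diagonal are nonzero because the powers of $f$ span all functions, and they are positive for a suitable choice of signs.

\emph{Step 2: positivity of the weights.} Consider $M=[[A,J],J]+2J^2$. Since $\lambda_{k+2}-2\lambda_{k+1}+\lambda_k=2$, this matrix is diagonal. With $a_0=a_{N+1}=0$, its entries are
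$$M_k=2(2k+n+1)a_{k+1}-2(2k+n-3)a_k.$$
The linear map $a\mapsto(M_0,\dots,M_N)$ on $\R^N$ is injective. The sum $\sum_k(2k+n-1)M_k$ telescopes to zero, so the image is exactly the hyperplane defined by this relation.

As an operator on functions on $V$, $M$ has off-diagonal entries $q_{xy}(f_x-f_y)^2$ and diagonal entries $2f_x^2$. At $a^0$ we therefore have $M=A+CI$, with $C$ as in Lemma \ref{lem-path}. Let $\Pi$ be the orthogonal projection onto $e_0$, and choose $\alpha\in\R$ such that $\Pi-\alpha I$ lies in the hyperplane. There is an affine curve $a(\epsilon)$ through $a^0$ along which
$$M=A+CI+\epsilon(\Pi-\alpha I).$$
On $V$, the operator $\Pi$ has entries $\Pi_{xy}=m_y$. Hence
$$q_{xy}\big((f_x-f_y)^2-1\big)=\epsilon m_y\qquad(x\ne y).$$
Put $\kappa(j)=1/(j^2-1)$, and let $m^0$ be the measure at $\epsilon=0$. We obtain
\begin{equation}\label{eq-long}
q_{xy}=\epsilon\, m^0_y\,\kappa(y-x)+O(\epsilon^2)\qquad\text{for }|x-y|\ge2.
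\end{equation}
The rates with $|x-y|=1$ differ from \eqref{eq-rates} by $O(\epsilon)$. So all $q_{xy}$ are positive for small $\epsilon>0$.

\emph{Step 3: the curvature condition.} Fix $x\in V$, and expand the form of Lemma \ref{lem-test} as
$$\mathcal E_x=\mathcal E^0+\epsilon\,\mathcal E^1+O(\epsilon^2).$$
By \eqref{eq-c-path} and $n>2$, the form $\mathcal E^0$ is nonnegative. Its kernel consists of the functions that are constant on $U=\{y:1\le|y-x|\le2\}$. We show that $\mathcal E^1(v)>0$ for every nonzero $v$ vanishing on $U$.

Only pairs $\{y,z\}$ with a vertex outside $U$ contribute, say $|z-x|\ge3$. By \eqref{eq-c} and \eqref{eq-long}, such a pair has $c_{yz}=O(\epsilon^2)$ unless $|y-z|=1$ or $y=x\pm1$.

If $|y-z|=1$, then $y$ and $z$ lie on the same side of $x$, and the coefficient of $\epsilon$ in $c_{yz}$ is positive. These pairs connect every vertex outside $U\cup\{x\}$ to $U$, so their total contribution to $\mathcal E^1(v)$ is positive.

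For the pairs with $y=x\pm1$, we may assume by the reflection symmetry of the path that $j=z-x\ge3$. Together they contribute $j\,m^0_z\,T\,v_z^2$, where, with $b_x,d_x$ as in \eqref{eq-rates},
\begin{equation*}
T=2b_x\big(\kappa(j-1)-\kappa(j)\big)+2d_x\big(\kappa(j)-\kappa(j+1)\big)+\frac4n(b_x-d_x)\kappa(j).
\end{equation*}
The first term is nonnegative. For the others, note that $d_x\ge x(N-x)\ge xj$, that $\frac4n(b_x-d_x)=2(N-2x)$, and that
$$\kappa(j)-\kappa(j+1)=\frac{2j+1}{j(j+2)}\,\kappa(j)\ge\frac{\kappa(j)}j.$$
Thus $T\ge2(N-x)\kappa(j)>0$, and $\mathcal E^1(v)>0$ as claimed.

So, modulo constants, $\mathcal E^1$ is positive definite on the kernel of $\mathcal E^0$. It follows that for small $\epsilon>0$ every $\mathcal E_x$ is positive definite modulo constants. Fix such an $\epsilon$. This property and the positivity of the $q_{xy}$ persist for all $a$ in a neighborhood of $a(\epsilon)$. By Lemma \ref{lem-test}, each such $a$ gives an extremal weighted complete graph on which $f$ has distribution $\nu_a$. This completes the proof.
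\end{proof}

\end{document}
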